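# A short proof that block Krylov low-rank approximation works for every block size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Epperly, Meyer, Musco and Rao proved that randomized block Krylov iteration finds a $(1+\varepsilon)$-optimal rank-$k$ approximation with $\tilde O(k/\sqrt\varepsilon)$ matrix-vector products, for every block size $1\le b\le k$. The difficult step is a lower bound on the least singular value of a random block Krylov matrix. We prove such a bound in about a page, by leaving out one row of the matrix and deleting some roots of one polynomial. The same argument removes the condition number from their theorem and replaces the minimum eigenvalue gap by the $b$-th order gap, as they conjectured.

## 1. Introduction

Let $A\in\mathbb R^{n\times d}$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $M=AA^\top$. Put $\lambda_{n+1}=0$. Write $[\![A]\!]_k$ for a truncated SVD of rank $k$, and $\sigma_k(\cdot)$ for the $k$-th largest singular value.

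*Randomized block Krylov iteration* draws a standard Gaussian matrix $G\in\mathbb R^{n\times b}$, computes an orthonormal basis $Z$ of
$$\mathcal K_q=\operatorname{range}\,[\,G,\ MG,\ \dots,\ M^{q-1}G\,],$$
and returns $\hat A=Z[\![Z^\top A]\!]_k$. It uses $O(bq)$ matrix-vector products. Call $\hat A$ *$\varepsilon$-accurate* if
$$\|A-\hat A\|\le(1+\varepsilon)\,\|A-[\![A]\!]_k\|$$
in both the spectral and Frobenius norms, and the right singular vectors $v_i$ of $\hat A$ satisfy
$$\big|\,\|Av_i\|^2-\lambda_i\,\big|\le\varepsilon\lambda_{k+1}\qquad(1\le i\le k).$$
Throughout, $0<\varepsilon,\delta\le 1/2$.

### Previous results

Musco and Musco [MM] showed that $\tilde O(k/\sqrt\varepsilon)$ products suffice when $b=k$. Meyer, Musco and Musco [MMM] showed this for $b=1$, with logarithmic dependence on eigenvalue gaps. For intermediate $b$, their bound can be quadratic in $k$.

The best known result for general $b$ is due to Chen, Epperly, Meyer, Musco and Rao [CEMMR, Theorem 1.3]. Put
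$$t=\lceil k/b\rceil,\qquad k'=bt,\qquad \Delta_{k}=\min_{i<k}\frac{\lambda_i-\lambda_{i+1}}{\lambda_i},\qquad \kappa_{k}=\frac{\lambda_1}{\lambda_{k-1}}.$$
They prove that $\hat A$ is $\varepsilon$-accurate with probability at least $1-\delta$ for
$$q=O\!\left(\frac{t}{\sqrt\varepsilon}\log\frac{\kappa_{k'}}{\Delta_{k'}}+\frac1{\sqrt\varepsilon}\log\frac n{\delta\varepsilon}\right).\tag{1}$$

I know of no other proof of (1). Theirs combines a standard convergence estimate from [MM, MMM] with a least singular value bound [CEMMR, Theorem 4.1]. That bound uses:

- a Schwartz–Zippel argument for nonsingularity;
- the block decomposition of Peng and Vempala [PV];
- Gautschi's estimate for inverse Vandermonde matrices;
- two non-sparsification lemmas, one proved through a restricted-injectivity certificate;
- Nie's matrix anti-concentration theorem [N].

They conjecture [CEMMR, Section 5] that the condition number can be removed and that only the gaps between $\lambda_i$ and $\lambda_{i+b}$ matter. Shao [S] gives a structural bound in terms of $b$-th order gaps, but it contains random quantities whose size is left as a conjecture.

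### What is new

We give a proof that needs none of the five ingredients above. It yields the conjectured strengthening of (1).

**Theorem 1.** *Let $1\le b\le k\le\min(n,d)$ and $t=\lceil k/b\rceil$. Suppose that $\Delta\in(0,1]$ satisfies*
$$\lambda_{i+b}\le(1-\Delta)\lambda_i\qquad(1\le i\le k-b).\tag{2}$$
*Then $\hat A$ is $\varepsilon$-accurate with probability at least $1-\delta$ whenever*
$$q\ge\frac{C}{\sqrt\varepsilon}\left(t\log\frac2\Delta+\log\frac n{\delta\varepsilon}\right),$$
*where $C$ is a universal constant.*

Taking $\Delta=\Delta_{k'}$ gives (1). The extra term $t\log2$ is absorbed, because $\kappa_{k'}/\Delta_{k'}\ge k'-1\ge2$ unless $t\le2$.

Section 2 contains the new argument, and Section 3 deduces Theorem 1. The appendix proves the standard convergence estimate, which [CEMMR] imports, so that this paper relies only on textbook facts.

Two of the ideas have precedents. Conditioning on all but one row is standard in the study of least singular values; see, for example, [RV]. Factoring a polynomial to compare its values appears in [CEMMR, Lemma 4.6]. The new steps are the leave-one-out maximizers that give (5) below, and the test polynomial built from the singular vector itself.

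## 2. The least singular value of a block Krylov matrix

In this section $\lambda_1,\dots,\lambda_k$ are arbitrary real numbers, and $b,t$ are positive integers with $bt\ge k$. Let $D=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$, let $H\in\mathbb R^{k\times b}$ be standard Gaussian with rows $h_j^\top$, and set
$$K=[\,H,\ DH,\ \dots,\ D^{t-1}H\,]\in\mathbb R^{k\times bt}.$$
Fix $\rho>0$ and put $\Lambda=(1+1/\rho)^{t-1}$.

**Theorem 2.** *Suppose that each cluster*
$$C_i=\{\,j:\ |\lambda_j-\lambda_i|<2\rho(1+|\lambda_i|)\,\}$$
*has at most $b$ elements. Then, with probability at least $1-\delta$,*
$$\sigma_k(K)>\frac{\delta^3}{81\,b\,k^{7/2}\,\Lambda}.$$

Identify a vector $(c_0,\dots,c_{t-1})\in(\mathbb R^b)^t$ with the vector-valued polynomial $f(x)=\sum_m c_mx^m$. Then
$$(Kf)_j=h_j^\top f(\lambda_j).$$
For a scalar or vector-valued polynomial, $\|f\|$ denotes the Euclidean norm of its coefficients.

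**Lemma 3 (deleting roots).** *Let $\varphi\ne0$ be a real polynomial of degree less than $t$. Let $\lambda\in\mathbb R$ and $r=\rho(1+|\lambda|)$. There is a real polynomial $\psi$ of degree less than $t$ such that*
$$\psi(\lambda)=1,\qquad\|\psi\|\le\Lambda,\qquad|\psi(x)|\le\Lambda\,\frac{|\varphi(x)|}{\|\varphi\|}\quad\text{whenever }|x-\lambda|\ge2r.$$

*Proof.* Split the complex roots $z$ of $\varphi$, with multiplicity, to write $\varphi=a\psi\chi$, where $a$ is a constant and
$$\psi(x)=\prod_{|z-\lambda|\ge r}\frac{x-z}{\lambda-z},\qquad\chi(x)=\prod_{|z-\lambda|<r}\frac{x-z}{r}.$$
Conjugate roots stay together, so $\psi$ is real. Clearly $\psi(\lambda)=1$. The coefficients of each linear factor have $\ell_1$ norm
$$\frac{1+|z|}{\max(r,|z-\lambda|)}\le\frac{1+|\lambda|+|z-\lambda|}{\max(r,|z-\lambda|)}\le\frac1\rho+1.$$
This norm is submultiplicative and dominates the Euclidean norm. Hence $\|\psi\|\le\Lambda$ and $\|\varphi\|\le|a|\Lambda$. If $|x-\lambda|\ge2r$, then $|\chi(x)|\ge1$, so
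$$|\psi(x)|\le|\varphi(x)|/|a|\le\Lambda|\varphi(x)|/\|\varphi\|.\qquad\blacksquare$$

*Proof of Theorem 2.* Put $\eta=\delta/(3k)$. The claimed lower bound is $\tau=\eta^3/(3b\sqrt k\,\Lambda)$.

**Step 1: leave out one row.** Let $K_{-j}$ be $K$ without its $j$-th row. For each $j$, choose the following as functions of $(h_l)_{l\ne j}$ alone, breaking ties lexicographically:

- a unit vector $y_j\in\mathbb R^b$ orthogonal to the at most $b-1$ vectors $h_l$ with $l\in C_j\setminus\{j\}$;
- a polynomial $f_j$ that maximizes $\|f(\lambda_j)\|$ over the nonempty compact set
$$F_j=\{\,f\in\mathbb R^{bt}:\ \|f\|\le1,\ \|K_{-j}f\|\le\tau\,\}.$$

Both are independent of $h_j$, and a standard normal variable $g$ satisfies $\Pr(|g|<\eta)\le\eta$. So, except with probability at most $2k\eta$,
$$|h_j^\top y_j|\ge\eta\quad\text{and}\quad|h_j^\top f_j(\lambda_j)|\ge\eta\,\|f_j(\lambda_j)\|\qquad\text{for all }j.\tag{3}$$
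By Markov's inequality, except with probability at most $k\eta$,
$$\sum_j\|h_j\|\le\sqrt b/\eta.\tag{4}$$

Thus (3) and (4) hold with probability at least $1-\delta$. Assume that they do, and suppose for a contradiction that $\sigma_k(K)\le\tau$. Since $k\le bt$, there are unit singular vectors $u\in\mathbb R^k$ and $p\in\mathbb R^{bt}$ with
$$\|K^\top u\|\le\tau,\qquad\|Kp\|\le\tau.$$

**Step 2: at every $\lambda_j$, either $u$ or $p$ is small.** Isolating the $j$-th term of $u^\top Kf_j$ gives
$$|u_j|\,|h_j^\top f_j(\lambda_j)|\le|u^\top Kf_j|+\|K_{-j}f_j\|\le2\tau.$$
The polynomial $p$ belongs to every $F_j$, so $\|p(\lambda_j)\|\le\|f_j(\lambda_j)\|$. By (3),
$$|u_j|\,\|p(\lambda_j)\|\le2\tau/\eta\qquad\text{for all }j.\tag{5}$$

**Step 3: isolate a large entry of $u$.** Choose $i$ with $|u_i|\ge1/\sqrt k$. Among the $b$ scalar components of $p$, choose $\varphi$ with $\|\varphi\|\ge1/\sqrt b$. Apply Lemma 3 to $\varphi$ at $\lambda=\lambda_i$. By (5), the resulting $\psi$ satisfies
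$$|u_j\psi(\lambda_j)|\le2\tau\Lambda\sqrt b/\eta\qquad(j\notin C_i).\tag{6}$$

Let $f(x)=\psi(x)y_i$. Then $|u^\top Kf|\le\tau\|f\|\le\tau\Lambda$. Because $y_i$ is orthogonal to the other rows in the cluster $C_i$,
$$u^\top Kf=u_i\,h_i^\top y_i+\sum_{j\notin C_i}u_j\psi(\lambda_j)\,h_j^\top y_i.$$
Now (3), (4) and (6) give
$$\frac\eta{\sqrt k}\le|u_i\,h_i^\top y_i|\le\tau\Lambda+\frac{2b\tau\Lambda}{\eta^2}<\frac{3b\tau\Lambda}{\eta^2}=\frac\eta{\sqrt k},$$
a contradiction. $\blacksquare$

**Corollary 4.** *Let $\lambda_1\ge\dots\ge\lambda_k$ and $0<\Delta\le1$. Assume either*

*(a) $\lambda_k\ge1$, and $\lambda_{i+b}\le(1-\Delta)\lambda_i$ for all $i\le k-b$; or*

*(b) all $\lambda_i$ lie in $[0,1]$, and $\lambda_{i+b}\le\lambda_i-\Delta$ for all $i\le k-b$.*

*Then, with probability at least $1-\delta$,*
$$\sigma_k(K)\ge\frac{\delta^3}{81\,b\,k^{7/2}}\left(\frac\Delta9\right)^{t-1}.$$

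*Proof.* Take $\rho=\Delta/8$, so that $1+1/\rho\le9/\Delta$. In case (a), the eigenvalues indexed by $C_i$ are within $\Delta\lambda_i/2$ of $\lambda_i$, so the ratio of any two exceeds $1-\Delta$. In case (b), any two differ by less than $\Delta$. Either way $|C_i|\le b$, and Theorem 2 applies. $\blacksquare$

By rotational invariance, $D$ may be replaced by any symmetric matrix with the same eigenvalues. Case (b) with $\Delta=\Delta_k/\kappa_k$ therefore implies [CEMMR, Theorem 4.1], whose bound is a constant times $\delta^5k^{-15}(\Delta/6)^{6(t-1)}$.

Our exponent $t-1$ is optimal in case (b) as $\Delta\to0$. Indeed, if each of $0,\Delta,\dots,(t-1)\Delta$ has multiplicity $b$, then $K$ is square and its last block has norm at most $(t\Delta)^{t-1}\|H\|$.

## 3. Proof of Theorem 1

By rotational invariance of $G$, assume that $M=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. We use the following form of the deterministic convergence estimate of [MM, MMM]. It does not involve the block size, and it is proved in the appendix.

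**Proposition 5.** *Suppose that $\lambda_k>0$ and that $\mathcal K_t$ contains the columns of $X=\begin{bmatrix}I_k\\ W\end{bmatrix}$, where $\|W\|_F\le L$ and $L\ge1$. Then $\hat A$ is $\varepsilon$-accurate whenever*
$$q\ge t+C_0\,\varepsilon^{-1/2}\log(kL/\varepsilon),$$
*where $C_0$ is a universal constant.*

Suppose first that $\lambda_k>0$, and scale $A$ so that $\lambda_k=1$. As in [MMM], treat the first $t$ iterations as one starting block:
$$B=[\,G,\ MG,\ \dots,\ M^{t-1}G\,]=\begin{bmatrix}K\\ R\end{bmatrix},$$
where $K$ consists of the first $k$ rows. By (2) and Corollary 4(a), with probability at least $1-\delta/2$,
$$1/\sigma_k(K)\le648\,b\,k^{7/2}\delta^{-3}(9/\Delta)^{t-1}.$$

The eigenvalues that enter $R$ lie in $[0,1]$, so $\mathbb E\|R\|_F^2\le nbt\le2nk$. Hence $\|R\|_F\le2\sqrt{nk/\delta}$ with probability at least $1-\delta/2$.

When both events hold, the pseudoinverse $K^+$ is a right inverse of $K$. Thus $\mathcal K_t$ contains the columns of
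$$BK^+=\begin{bmatrix}I_k\\ RK^+\end{bmatrix},\qquad\text{where}\quad\|RK^+\|_F\le L:=1296\,b\,k^4\sqrt n\;\delta^{-7/2}(9/\Delta)^{t-1}.$$
Since $\log L=O\big(t\log(2/\Delta)+\log(n/\delta)\big)$, Proposition 5 gives the theorem.

If $\lambda_k=0$ and $A\ne0$, make the same construction with $\operatorname{rank}A$ in place of $k$, keeping $b$ and $t$. The columns of $MBK^+$ then lie in $\mathcal K_{t+1}$ and span the range of $A$, so $\hat A=A$. The case $A=0$ is trivial. $\blacksquare$

## Appendix: the standard convergence estimate

We prove Proposition 5 by Chebyshev filtering, as in [MM]. It suffices to prove $4\varepsilon$-accuracy and then rescale $\varepsilon$. If $\lambda_{k+1}=0$, the columns of $MX$ span the range of $A$, and $\hat A=A$. Otherwise scale so that $\lambda_{k+1}=1$.

**Filtering.** Put $\beta=\varepsilon/k$. The Chebyshev polynomial $T_s$ is bounded by $1$ on $[-1,1]$, and $T_s(1+\varepsilon)\ge\frac12(1+\sqrt\varepsilon)^s$. Choose $s=O(\varepsilon^{-1/2}\log(kL/\varepsilon))$ with $T_s(1+\varepsilon)\ge L/\sqrt\beta$, and let
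$$\pi(x)=x\,T_s((1+\varepsilon)x)/T_s(1+\varepsilon).$$
Apply $\pi(M/\lambda_i)$ to the $i$-th column of $X$, for each $i$. The resulting matrix $Y$ has top block $I_k$, and its columns lie in $\mathcal K_{t+s+1}\subseteq\mathcal K_q$. Moreover,
$$|Y_{ji}|\le\frac{\sqrt\beta}{L\lambda_i}\,|X_{ji}|\qquad\text{if }j>k\text{ and }(1+\varepsilon)\lambda_j\le\lambda_i.\tag{7}$$

**Ritz values.** Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $Z^\top MZ$. Define
$$m=\#\{j:\lambda_j\ge1+\varepsilon\}\le k,\qquad N=\#\{j>k:\lambda_j>1/(1+\varepsilon)\}\ge1.$$
Then $\lambda_{m+1},\dots,\lambda_{k+N}$ all lie in $[1-\varepsilon,1+\varepsilon]$.

For $i\le m$, consider $x=Yc$ with $c$ supported on the first $i$ coordinates. We have $x^\top Mx\ge\lambda_i\|c\|^2$, and (7) gives $\|x\|^2\le(1+\beta/\lambda_i^2)\|c\|^2$. By the Courant–Fischer theorem,
$$\theta_i\ge\lambda_i-\beta\qquad(i\le m).\tag{8}$$

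For $m<i\le k$, consider the vectors $x=Yc$ whose coordinates $i+N+1,\dots,k+N$ vanish. They form a space of dimension at least $i$. By (7), the coordinates of $x$ beyond $k+N$ have squared norm at most $\beta\|c\|^2\le\beta\|x\|^2$. Hence
$$\theta_i\ge(1-\beta)\lambda_{i+N}\ge\lambda_{i+N}-2\beta\qquad(m<i\le k).\tag{9}$$
In particular, $\theta_i>0$ and $\theta_i\ge\lambda_i-4\varepsilon$ for all $i\le k$.

Write the SVD of the output as $\hat A=\sum_{i\le k}\sqrt{\theta_i}\,z_iv_i^\top$. By construction, $\hat A=\sum_{i\le k}z_iz_i^\top A$. Thus $A^\top z_i=\sqrt{\theta_i}\,v_i$, and
$$\|Av_i\|^2\ge(z_i^\top Av_i)^2=\theta_i=\|A^\top z_i\|^2.\tag{10}$$

**Frobenius norm.** By (8), (9) and telescoping,
$$\|A-\hat A\|_F^2-\|A-[\![A]\!]_k\|_F^2=\sum_{i\le k}(\lambda_i-\theta_i)\le2k\beta+\sum_{l=1}^N(\lambda_{m+l}-\lambda_{k+l})\le4\varepsilon N.$$
Since $\|A-[\![A]\!]_k\|_F^2\ge N/2$, the error is within a factor $\sqrt{1+8\varepsilon}\le1+4\varepsilon$ of optimal.

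**Spectral norm.** Let $z$ be a unit vector orthogonal to $z_1,\dots,z_k$. Apply Ky Fan's maximum principle to $M$ and the orthonormal vectors $z_1,\dots,z_m,z$. With (8) and (10), this gives
$$\|A^\top z\|^2\le\lambda_{m+1}+\sum_{j\le m}(\lambda_j-\theta_j)\le1+2\varepsilon.$$
Therefore $\|A-\hat A\|_2^2\le(1+2\varepsilon)\lambda_{k+1}$.

**Singular vectors.** For $i\le k$, let $l=\min(i-1,m)$. Apply the same principle to $A^\top A$ and $v_1,\dots,v_l,v_i$. With (10), this gives
$$\lambda_i-4\varepsilon\le\theta_i\le\|Av_i\|^2\le\lambda_{l+1}+\sum_{j\le l}(\lambda_j-\theta_j)\le\lambda_i+2\varepsilon.$$
This proves Proposition 5. $\blacksquare$

**Remark (the gap-dependent bound).** The same proof strengthens [CEMMR, Theorem 3.8]. Suppose that $\ell\ge k$, $\lambda_\ell>0$, and $\lambda_{\ell+1}\le(1-\gamma)\lambda_k$ for some $\gamma\in(0,1]$. Suppose also that (2) holds with $\ell$ in place of $k$.

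Make the construction of Section 3 with $\ell$ in place of $k$, and let $X$ be the first $k$ columns of $BK^+$. Rows $k+1,\dots,\ell$ of $X$ vanish. Use $1+\gamma$ in place of $1+\varepsilon$ in the filter. The bound in (7) then holds for all $j>k$, so (8) holds for all $i\le k$, and the remaining steps apply with $m=k$. Hence it suffices to take
$$q=O\!\left(\frac1{\sqrt\gamma}\Big(\lceil\ell/b\rceil\log\frac2\Delta+\log\frac n{\delta\varepsilon}\Big)\right).$$

## References

[CEMMR] T. Chen, E. N. Epperly, R. A. Meyer, C. Musco and A. Rao. *Does block size matter in randomized block Krylov low-rank approximation?* SODA 2026. arXiv:2508.06486.

[MM] C. Musco and C. Musco. *Randomized block Krylov methods for stronger and faster approximate singular value decomposition.* NeurIPS 2015. arXiv:1504.05477.

[MMM] R. A. Meyer, C. Musco and C. Musco. *On the unreasonable effectiveness of single vector Krylov methods for low-rank approximation.* SODA 2024.

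[N] Z. Nie. *Matrix anti-concentration inequalities with applications.* STOC 2022. arXiv:2111.05553.

[PV] R. Peng and S. Vempala. *Solving sparse linear systems faster than matrix multiplication.* SODA 2021.

[RV] M. Rudelson and R. Vershynin. *The Littlewood–Offord problem and invertibility of random matrices.* Advances in Mathematics 218 (2008), 600–633.

[S] N. Shao. *A structural bound for cluster robustness of randomized small-block Lanczos.* arXiv:2507.10144.
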